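\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A sharp stabilization criterion for topological edge solitons in driven--damped nonlinear SSH lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the stability of the two phase-locked edge-soliton families of the nonlinear Su--Schrieffer--Heeger (SSH) lattice with parametric drive $h$ and damping $\Gamma$. Earlier numerical work found one family mostly unstable and the other more robust. Our results are proved for every coupling ratio in the topological phase and every soliton frequency $\nu$ in the upper half of the gap. We show that the first family is always unstable. The second can be stabilized by damping if and only if $2\sqrt{h^2-\Gamma^2}$ is smaller than a spectral gap of the soliton. We determine this gap exactly on the first third of the branch and to within $8\%$ on the rest. Inside the resulting window there is a single critical damping $\Gamma_c<3.05\,\nu$. Above it the soliton attracts all nearby states at an exponential rate, and below it the soliton has an oscillatory instability. Consequently, every fundamental edge soliton of the conservative lattice can be made an attractor with an explicit choice of drive and damping.
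\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Discrete solitons are localized states sustained by the competition between nonlinearity and inter-site coupling~\cite{Kevrekidis}. Topological lattices localize waves by a different, linear mechanism. In the Su--Schrieffer--Heeger (SSH) chain~\cite{SSH}, a boundary that begins with a weak bond carries a mode at the center of the band gap.

A Kerr nonlinearity continues this mode into a family of edge solitons~\cite{Smirnova,MaSusanto,Jezequel}. Ma and Susanto~\cite{MaSusanto} deduced their existence at all positive gap frequencies from the geometry of a planar map. Their computations showed a unique branch, which develops oscillatory instabilities once the coupling ratio exceeds about $0.35$.

Parametric driving and damping offer a way to remove such instabilities. For the nonlinear Schr\"odinger equation, Barashenkov, Bogdan, and Korobov~\cite{BBK} showed that one of two phase-locked solitons is unstable, and they reduced the damped spectral problem to an undamped one. We use their reduction below. Uniform lattices were treated by perturbation theory and numerics in Refs.~\cite{SHK,Syafwan}, and general power nonlinearities recently in Refs.~\cite{CarrenoNLS,HuShen}. For the driven Gross--Neveu soliton, Ref.~\cite{Dirac} computed a stability curve for one branch, and Ref.~\cite{CarrenoDirac} analyzed the instability of the other.

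The driven--damped SSH lattice was introduced by Yosia, Rusin, Kusdiantara, and Susanto~\cite{Yosia} as the envelope equation of a shaken pendulum chain. They approximated two phase-locked edge-soliton families and computed their spectra at one damping and one drive strength. One family was unstable on most of its existence region. The other had larger stable regions but still showed weak instabilities. This leaves open whether the first family is ever stable, and whether the second can always be stabilized.

Here we answer both questions. Two features of the problem make this difficult. The profile is not known in closed form. Moreover, the soliton lies between two bands, so its linearized energy has infinitely many directions of each sign, and bounds that require a finite Morse index, such as those of Ref.~\cite{HuShen}, do not apply. We work instead with the spectral subspaces of one linearized operator, $L_-$, and prove that the other, $L_+$, has a definite sign on each of them.

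The contribution is fourfold. First, we prove that the edge profile is unique and nondegenerate throughout the gap, with bounds that are uniform in the couplings. Second, we prove that one family is unstable for all parameters. Third, we give a necessary and sufficient condition for damping to stabilize the other family, together with an explicit bound on the damping required. Fourth, we show that this critical damping vanishes for some parameters and is positive for others. All results concern the semi-infinite envelope lattice, and none relies on computation.

\section{Model formulation}\label{sec:model}

The lattice of Ref.~\cite{Yosia} is
\begin{equation}
i\dot\psi=H\psi-(\omega+i\Gamma)\psi+|\psi|^2\psi+h\psi^*,
\qquad (H\psi)_n=c_{n-1}\psi_{n-1}+c_n\psi_{n+1},
\label{eq:model}
\end{equation}
for $n\ge1$, with $\psi_0=0$, $c_{2n-1}=c_1$, and $c_{2n}=c_2$. The dot denotes $d/dT$, and nonlinear operations act site by site. We work in $\ell^2(\mathbb N)$ and in the topological phase $0<c_1<c_2$.

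Since $\frac{d}{dT}\|\psi\|^2\le2(|h|-\Gamma)\|\psi\|^2$, solutions exist for all $T\ge0$, and they all decay if $|h|<\Gamma$. We therefore assume $|h|>\Gamma>0$ and set
\begin{equation}
\chi=\sqrt{h^2-\Gamma^2},\qquad \delta=c_2-c_1,\qquad r=c_1/c_2,\qquad t_n=r^{n-1}.
\end{equation}

To separate the sublattices, write $\psi=(p,q)$ with $\psi_{2n-1}=(-1)^{n-1}p_n$ and $\psi_{2n}=(-1)^nq_n$. Then $H(p,q)=(D^*q,Dp)$, where
\begin{equation}
(Dp)_n=c_2p_{n+1}-c_1p_n,\qquad (D^*q)_n=c_2q_{n-1}-c_1q_n,\qquad q_0=0.
\end{equation}
Iterating the second relation shows that every $q\in\ell^2$ is a weighted average of $D^*q/\delta$:
\begin{equation}
\delta\,q_{n-1}=(1-r)\sum_{k\ge0}r^k(D^*q)_{n+k},\qquad n\ge1.
\label{eq:inverse}
\end{equation}

Inner products are linear in the second argument. For a self-adjoint operator, $B\gg0$ means that $B\ge c$ for some constant $c>0$.

\section{Stationary Edge States and Their Spectral Properties}\label{sec:states}

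\subsection{Stationary edge states}

For $s=\pm1$, choose $\zeta_s$ with $|\zeta_s|=1$ and $h(\zeta_s^*)^2=s\chi+i\Gamma$. If $\phi$ is real, then $\psi=\zeta_s\phi$ is a stationary solution of \eqref{eq:model} exactly when
\begin{equation}
H\phi+\phi^3=\nu\phi,\qquad \nu=\omega-s\chi.
\label{eq:profile}
\end{equation}
These are the two families of Ref.~\cite{Yosia}, which places them in the range $0<\nu<\delta$. We assume this range throughout and put $\theta=\nu/\delta$. The substitution $\psi\to i\psi$ reverses the sign of $h$, so stability depends on $s$ and not on that sign.

With $\phi=(x,y)$ and $f(\xi)=\nu\xi-\xi^3$, Eq.~\eqref{eq:profile} reads
\begin{equation}
c_2y_{n-1}-c_1y_n=f(x_n),\qquad c_2x_{n+1}-c_1x_n=f(y_n),\qquad y_0=0.
\label{eq:xy}
\end{equation}
We call a nonzero $\ell^2$ solution \emph{fundamental} if $x_n,y_n\ge0$ for all $n$. This is the sign pattern of the approximate solitons in Refs.~\cite{MaSusanto,Yosia}.

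Let $V$ denote multiplication by $\phi^2$, which is a compact operator, and define
\begin{equation}
L_-=H+V-\nu,\qquad L_+=L_-+2V,\qquad M=L_--2s\chi.
\end{equation}
Substituting $\psi=\zeta_s(\phi+u+iv)$ in \eqref{eq:model} and linearizing gives
\begin{equation}
\begin{pmatrix}\dot u\\ \dot v\end{pmatrix}=\mathcal L\begin{pmatrix}u\\ v\end{pmatrix},
\qquad
\mathcal L=\begin{pmatrix}0&M\\-L_+&-2\Gamma\end{pmatrix}.
\end{equation}
The soliton is \emph{spectrally stable} if $\max\re\sigma(\mathcal L)<0$. For $\lambda\ne-2\Gamma$ we can eliminate $v$, as in Ref.~\cite{BBK}, and obtain
\begin{equation}
\lambda\in\sigma(\mathcal L)\iff \mu=-\lambda(\lambda+2\Gamma)\in\sigma(ML_+).
\label{eq:mu}
\end{equation}
The larger real part of the two roots $\lambda$ is $-\Gamma+\re\sqrt{\Gamma^2-\mu}$. Since $2(\re\sqrt w)^2=|w|+\re w$, this real part has the same sign as
\begin{equation}
(\im\mu)^2-4\Gamma^2\re\mu.
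\label{eq:parabola}
\end{equation}

The operator $ML_+$ depends on $\nu$ and $s\chi$ but not on $\Gamma$. We therefore take $\nu$, $\chi$, and $\Gamma$ as independent parameters, with $\omega=\nu+s\chi$ and $|h|=\sqrt{\chi^2+\Gamma^2}$.

\subsection{Linear spectrum about the zero solution}

The spectrum of $H$ consists of the bands $\pm[\delta,c_1+c_2]$ and the simple eigenvalue $0$. The eigenvector is $(e,0)$, where $e_n\propto t_n$ and $\|e\|=1$. In particular, $De=0$ and $D^*D\ge\delta^2$ on $e^\perp$.

At $V=0$ the product $ML_+$ becomes the self-adjoint operator $(H-\nu-2s\chi)(H-\nu)$, from which $ML_+$ differs by a compact operator. Hence $ML_+-\mu$ is Fredholm of index zero for nonreal $\mu$, and all nonreal spectrum of $ML_+$ consists of eigenvalues. For $s=-1$, the bulk spectrum is stable exactly when $2\chi<\nu+\delta$.

\subsection{Stability classification}

Since $L_-\phi=0$, the number $\nu$ is an isolated eigenvalue of $H+V$. Define $\eta=\eta(\nu)$ by
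\begin{equation}
-\eta=\max\bigl(\sigma(H+V)\cap(-\infty,\nu)\bigr).
\end{equation}
Thus $\nu+\eta$ is the gap of $L_-$ below zero. It does not depend on the drive or the damping.

\begin{theorem}\label{thm:main}
Let $0<c_1<c_2$ and $0<\nu<\delta$. Equation~\eqref{eq:profile} has exactly one fundamental solution $\phi$. It is analytic in $\nu$, its power $\|\phi\|^2$ is strictly increasing, and
\begin{equation}
\delta-\tfrac{4}{27}\nu\le\eta\le\delta,\qquad\text{with }\eta=\delta\text{ if }\nu\le\delta/3.
\label{eq:eta}
\end{equation}
For every $\chi>0$, the edge solitons $\zeta_s\phi$ behave as follows.
\begin{enumerate}
\item[(a)] If $s=+1$, then for every $\Gamma>0$ the operator $\mathcal L$ has a positive real spectral point, and the soliton is nonlinearly unstable.
\item[(b)] The same holds if $s=-1$ and $2\chi>\nu+\eta$.
\item[(c)] If $s=-1$ and $2\chi<\nu+\eta$, there is a number $\Gamma_c=\Gamma_c(\nu,\chi)$ with
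\begin{equation}
0\le\Gamma_c\le x_1^2\sqrt{\frac{4\nu+2\delta}{4\delta-\nu}}<3.05\,\nu
\label{eq:Gc}
\end{equation}
and the following properties. For $\Gamma>\Gamma_c$ the soliton is spectrally stable and exponentially asymptotically stable in $\ell^2$. For $0<\Gamma<\Gamma_c$ it is nonlinearly unstable, and its unstable spectrum consists of nonreal eigenvalues.
\end{enumerate}
In the remaining cases, $s=-1$ with $2\chi=\nu+\eta$ or $\Gamma=\Gamma_c>0$, the spectrum of $\mathcal L$ meets the imaginary axis.
\end{theorem}

Spectral stability therefore holds if and only if $s=-1$, $2\chi<\nu+\eta$, and $\Gamma>\Gamma_c$. By \eqref{eq:eta} and \eqref{eq:Gc}, the $s=-1$ soliton is an attractor whenever
\begin{equation}
0<\omega+\chi<\delta,\qquad 31\chi-23\omega<27\delta,\qquad \Gamma\ge3.05\,(\omega+\chi).
\label{eq:explicit}
\end{equation}
In particular, one choice of drive and damping with $\chi\le\delta/2$ and $\Gamma\ge3.05\,\delta$ stabilizes the entire branch. The next two sections prove the theorem.

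\section{Exact Edge Soliton Solutions}\label{sec:solitons}

\subsection{Bounds on the profile}

\begin{lemma}\label{lem:bounds}
A fundamental solution has $x_n,y_n>0$ for all $n\ge1$, and it satisfies
\begin{gather}
\nu<x_1^2\le\Bigl(1+\tfrac{2}{\sqrt3}\Bigr)\nu<\tfrac{13}{6}\nu,\qquad y_n^2\le\tfrac4{27}\nu,
\label{eq:b1}\\
x_n\le\sqrt\nu\,\bigl(\tfrac13+\tfrac76t_n\bigr),
\label{eq:b2}\\
x_{n+1}\le\varrho\,x_n,\qquad y_n\le\theta x_{n+1},\qquad \varrho=\frac{r}{1-\theta^2(1-r)}<1.
\label{eq:b3}
\end{gather}
In particular, $\|V\|=x_1^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:inverse},
\begin{equation}
\delta\,y_{n-1}=(1-r)\sum_{k\ge0}r^kf(x_{n+k}).
\label{eq:yavg}
\end{equation}
The maximum of $f$ on $[0,\infty)$ is $f_m=2\nu^{3/2}/(3\sqrt3)$, attained at $\sqrt{\nu/3}$. Hence $y_n\le f_m/\delta\le\sqrt{4\nu/27}$. It follows that $0\le f(y_n)\le f(\sqrt{4\nu/27})<\nu^{3/2}/3$, and so
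\begin{equation}
rx_n\le x_{n+1}\le rx_n+\tfrac13(1-r)\sqrt\nu.
\label{eq:xstep}
\end{equation}

If $x_1=0$, the recursion \eqref{eq:xy} gives $\phi=0$. Thus $x_1>0$, and all $x_n$ are positive. Suppose $y_n=0$ for some $n\ge1$. Then $f(x_n)\ge0\ge f(x_{n+1})$, so $x_n\le\sqrt\nu\le x_{n+1}$. This contradicts $x_{n+1}=rx_n$. Hence $y_n>0$, and $f(x_1)=-c_1y_1<0$ gives $x_1^2>\nu$.

To bound $x_1$ from above, let $\hat f(\xi)=\max_{\xi'\ge\xi}f(\xi')$, which is nonincreasing, and let $\xi_k=r^kx_1$. By \eqref{eq:xstep}, $f(x_{1+k})\le\hat f(\xi_k)$. Multiplying \eqref{eq:yavg} at $n=1$ by $x_1$, we find
\[
0\le\sum_{k\ge0}(\xi_k-\xi_{k+1})\hat f(\xi_k)\le\int_0^{x_1}\hat f(\xi)\,d\xi
=\frac{\nu^2}{12}+\frac{\nu x_1^2}{2}-\frac{x_1^4}{4}.
\]
This proves \eqref{eq:b1}. Since $x_1<\frac32\sqrt\nu$, iteration of \eqref{eq:xstep} gives \eqref{eq:b2}.

Finally, put $m_n=\sup_{k\ge n}x_k$. From \eqref{eq:yavg} and $f(\xi)\le\nu\xi$ we get $y_n\le\theta m_{n+1}$. Then \eqref{eq:xy} gives $m_{n+1}\le rm_n+(1-r)\theta^2m_{n+1}$, that is, $m_{n+1}\le\varrho m_n$. Since $\varrho<1$, we have $m_n=x_n$, and \eqref{eq:b3} follows.
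\end{proof}

\subsection{Existence and uniqueness}

The bound $y_n^2\le4\nu/27$ keeps the second sublattice in the range where $f$ is increasing. We can therefore eliminate $y$, which leaves a minimization problem for $x$.

\begin{lemma}\label{lem:exist}
There is exactly one fundamental solution.
\end{lemma}

\begin{proof}
\emph{Existence.} Let $\tilde f$ equal $f$ on $|\xi|\le\sqrt\nu/2$, and continue it linearly with slope $\nu/4$. Its inverse $g$ is odd and satisfies $1/\nu\le g'\le4/\nu$. With $G(\xi)=\int_0^\xi g$, define the $C^1$ functional
\[
\mathcal E(p)=\sum_n\Bigl[G\bigl((Dp)_n\bigr)+\tfrac14p_n^4-\tfrac\nu2p_n^2\Bigr]
\]
on real $\ell^2$. The function $G_0(\xi)=G(\xi)-\xi^2/(2\nu)$ is convex and nonnegative, and
\[
\mathcal E(p)=\sum_nG_0\bigl((Dp)_n\bigr)+\tfrac14\|p\|_4^4+\frac{\langle p,Qp\rangle}{2\nu}-\frac{\delta^2}{2\nu}\langle e,p\rangle^2,
\]
where $Q=D^*D+\delta^2\langle e,\cdot\rangle e-\nu^2\ge\delta^2-\nu^2>0$. The first three terms are convex and continuous. The last is weakly continuous and is bounded in modulus by a multiple of $\|p\|_4^2$. Hence $\mathcal E$ is coercive and weakly lower semicontinuous, so it has a minimizer $x$.

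This minimizer is nonzero, because $\mathcal E(\tau e)<0$ for small $\tau\ne0$. Replacing $x$ by $|x|$ does not increase any $|(Dx)_n|$, so we may take $x\ge0$. With $y=g(Dx)\in\ell^2$, the Euler--Lagrange equation becomes $D^*y=f(x)$, $Dx=\tilde f(y)$.

Suppose that $n$ is the first index with $y_n<0$. Then $f(x_n)>0$, so $x_n<\sqrt\nu$. Whenever $y_k<0$ and $x_k<\sqrt\nu$, we have $x_{k+1}<rx_k<\sqrt\nu$. Then $f(x_{k+1})\ge0$, and so $y_{k+1}\le y_k/r$. By induction $y_k\to-\infty$, which is impossible. Thus $y\ge0$. Equation~\eqref{eq:yavg} now gives $y_n\le f_m/\delta<\sqrt\nu/2$, so $\tilde f(y)=f(y)$ and $(x,y)$ solves \eqref{eq:xy}.

\emph{Uniqueness.} We adapt the argument of Brezis and Oswald~\cite{BO}. For a fundamental solution, put $\gamma_n=1/(\nu-y_n^2)$ and $K=D^*\gamma D+x^2-\nu$. Then $\gamma Dx=y$ and $Kx=0$. Summation by parts gives, for finitely supported real $p$,
\[
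\langle p,Kp\rangle=c_1c_2\sum_n\gamma_nx_nx_{n+1}\Bigl(\frac{p_{n+1}}{x_{n+1}}-\frac{p_n}{x_n}\Bigr)^2.
\]
Since $K$ is bounded, $K\ge0$. If $(\tilde x,\tilde y)$ is another fundamental solution, then
\[
0\le\langle\tilde x,(K-\tilde K)\tilde x\rangle+\langle x,(\tilde K-K)x\rangle
=-\sum_n(\gamma_n-\tilde\gamma_n)\bigl[f(y_n)^2-f(\tilde y_n)^2\bigr]-\sum_n(x_n^2-\tilde x_n^2)^2.
\]
Both $1/(\nu-\xi^2)$ and $f(\xi)^2$ increase on $[0,\sqrt{\nu/3}]$, so the first sum is nonnegative. Hence $x=\tilde x$, and $y=\tilde y$ by \eqref{eq:yavg}.
\end{proof}

\section{Stability Results}\label{sec:stability}

\subsection{Gap spectrum of $L_-$}

We first give a condition under which a positive potential cannot lift an eigenvalue from the lower band to zero. It allows a large potential near the boundary, where the soliton is concentrated.

\begin{lemma}\label{lem:hardy}
Let $U$ be multiplication by a bounded positive sequence, with values $U^a_n$ and $U^b_n$ on the two sublattices. Put
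\[
S_n=(1-r)\sum_{k=1}^{n-1}r^{n-1-k}U^b_k\le(1-t_n)\sup_kU^b_k.
\]
If $U^a_nS_n<\delta^2$ for every $n$, then $H+U$ is injective on $\ell^2$.
\end{lemma}

\begin{proof}
Let $(p,q)$ be a real element of the kernel, so that $D^*q=-U^ap$ and $Dp=-U^bq$. Pairing these equations with $p$ and $q$ gives $\sum U^a_np_n^2=\sum U^b_kq_k^2=:I$. By \eqref{eq:inverse} and Jensen's inequality,
\[
\delta^2q_k^2\le(1-r)\sum_{n>k}r^{n-1-k}(U^a_np_n)^2.
\]
Multiplying by $U^b_k$ and summing, we obtain $\delta^2I\le\sum_n(U^a_nS_n)U^a_np_n^2$. The right side is less than $\delta^2I$ unless $p=0$. Hence $p=0$, and then $q=0$.
\end{proof}

\begin{lemma}\label{lem:gap}
The bounds \eqref{eq:eta} hold. The eigenvalue $\nu$ is simple, and it is the only point of $\sigma(H+V)$ in $(-\eta,\delta)$.
\end{lemma}

\begin{proof}
The essential spectrum contains $-\delta$, so $\eta\le\delta$. Let $0<E<\delta$, and suppose that $H+E+\tau V$ is injective for all $\tau\in[0,1]$. Since $V$ is compact, the inverse $R_\tau$ exists, and
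\[
\partial_\tau R_\tau=-R_\tau VR_\tau\le0.
\]
Thus $R_1\le R_0$. The only spectrum of $R_0$ above $1/(\delta+E)$ is the simple eigenvalue $1/E$. By the min--max principle, $R_1$ has at most one spectral point there, counted with multiplicity. Therefore $\nu$ is simple and is the only spectral point of $H+V$ in $(-E,\delta)$, and $\eta\ge E$. It remains to apply Lemma~\ref{lem:hardy} to $U=E+\tau V$ in two cases.

First let $E<\delta-\frac4{27}\nu$. Then $\sup U^b<\delta$ by \eqref{eq:b1}. By \eqref{eq:b2}, $x_n^2\le\nu\bigl[\frac19+t_n(\frac79+\frac{49}{36}t_n)\bigr]$. Since $(1-t)(\frac79+\frac{49}{36}t)\le\frac{121}{144}<1$, we get
\[
(1-t_n)U^a_n\le(1-t_n)\bigl(E+\tfrac19\nu\bigr)+\nu t_n\le\delta.
\]
Hence $U^a_nS_n<\delta^2$.

Next let $\theta\le1/3$, with any $E<\delta$. We have $\varrho^2\le r\rho$, where
\[
\rho=\frac{r}{1-2\theta^2(1-r)}<1,\qquad (1-r)\sum_{k\ge1}\rho^k=\frac{r}{1-2\theta^2}.
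\]
By \eqref{eq:b1} and \eqref{eq:b3}, $x_n^2\le\frac{13}{18}\delta\,t_n$ and $y_k^2\le\frac{13}{18}\delta\,\theta^2(r\rho)^k$. Using $\theta^2/(1-2\theta^2)\le1/7$, we find
\[
U^a_n\le\delta\bigl(1+\tfrac{91}{126}t_n\bigr),\qquad
S_n\le\delta(1-t_n)+\tfrac{13}{126}\delta t_n=\delta\bigl(1-\tfrac{113}{126}t_n\bigr).
\]
Again $U^a_nS_n<\delta^2$.
\end{proof}

\subsection{Sign of $L_+$ on the spectral subspaces of $L_-$}

Let $X$ and $Y$ be the spectral subspaces of $L_-$ for $[0,\infty)$ and $(-\infty,0)$, with orthogonal projections $\Pi_X$ and $\Pi_Y$. Then $\phi\in X$, and the top of the spectrum of $L_-$ on $Y$ is $-(\nu+\eta)$. Write
\[
L_+=\begin{pmatrix}B_X&B_{XY}\\B_{YX}&B_Y\end{pmatrix}\quad\text{on }X\oplus Y.
\]
The following estimate is the main step of the proof.

\begin{lemma}\label{lem:sign}
We have $B_X\ge L_-|_X$ and $B_X\gg0$. On $Y$,
\begin{equation}
-B_Y\ge(1-\kappa)|L_-|\gg0,\qquad \kappa=\frac{9\nu}{8\nu+4\delta}<\frac34.
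\label{eq:sign}
\end{equation}
\end{lemma}

\begin{proof}
The operator $B_X=L_-|_X+2\Pi_XV\Pi_X$ is nonnegative, and it is injective because $V$ is positive at every site. Its essential spectrum lies in $[\delta-\nu,\infty)$. Hence $B_X\gg0$.

For the estimate on $Y$, put
\[
a=\nu+\frac\delta2,\qquad W=\frac{aV}{\frac94\nu-V}.
\]
By \eqref{eq:b1}, $W$ is positive and compact. By Lemma~\ref{lem:gap}, $a<\nu+\eta$, so $L_-+a$ is invertible.

\emph{Step 1.} We show that $L_-+a+\tau W=H+U$, with $U=\frac\delta2+V+\tau W$, is injective for $0\le\tau\le1$. We use $\nu<\delta$ and $a<\frac32\delta$. On the second sublattice, $V\le\frac4{27}\nu$ gives
\[
U^b_n\le\delta\bigl(\tfrac12+\tfrac4{27}+\tfrac{24}{227}\bigr)<0.76\,\delta.
\]
On the first, put $\xi=x_n/\sqrt\nu\in(0,\frac32)$. By \eqref{eq:b2}, $1-t_n\le\frac67(\frac32-\xi)$. Therefore
\begin{align*}
\frac{(1-t_n)U^a_n}{\delta}
&\le\frac67\Bigl[\bigl(\tfrac32-\xi\bigr)\bigl(\tfrac12+\xi^2\bigr)+\frac{3\xi^2}{3+2\xi}\Bigr]
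\le\frac67\Bigl[\tfrac34+\tfrac14\xi+\tfrac32\xi^2-\xi^3\Bigr]\\
&\le\frac67\Bigl[\tfrac78+\tfrac{13}8\xi^2-\xi^3\Bigr]
\le\frac67\Bigl[\tfrac78+\tfrac4{27}\bigl(\tfrac{13}8\bigr)^3\Bigr]<1.3.
\end{align*}
Here we used $3\xi^2/(3+2\xi)\le\frac34\xi$ and $\xi\le\frac12(1+\xi^2)$, and then maximized the cubic. Since $1.3\times0.76<1$, Lemma~\ref{lem:hardy} applies.

\emph{Step 2.} We apply the Birman--Schwinger principle. Suppose the compact operator $W^{1/2}(L_-+a)^{-1}W^{1/2}$ had an eigenvalue $-1/\tau$ with $0<\tau\le1$ and eigenvector $w$. Then $(L_-+a)^{-1}W^{1/2}w$ would be a nonzero null vector of $L_-+a+\tau W$, contrary to Step 1. Hence this operator is at least $-1$. Multiplying on both sides by $(\frac94\nu-V)^{1/2}$ gives $aV^{1/2}(L_-+a)^{-1}V^{1/2}\ge V-\frac94\nu$, that is,
\begin{equation}
V^{1/2}L_-(L_-+a)^{-1}V^{1/2}\le\tfrac94\nu.
\label{eq:BS}
\end{equation}

\emph{Step 3.} The function $z/(z+a)$ is nonnegative for $z\ge0$. For $z<-a$ it is at least $4a/|z|$, because $(|z|-2a)^2\ge0$. The spectrum of $L_-$ lies in these two sets, so
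\[
L_-(L_-+a)^{-1}\ge4a\,|L_-|^{-1}\Pi_Y.
\]
With \eqref{eq:BS}, this gives $\|\,|L_-|^{-1/2}\Pi_YV^{1/2}\|^2\le9\nu/(16a)=\kappa/2$. The adjoint has the same norm, so $2\Pi_YV\Pi_Y\le\kappa|L_-|$ on $Y$. This is \eqref{eq:sign}.
\end{proof}

\subsection{Power versus detuning}

By Lemma~\ref{lem:sign}, $B_Y$ and the Schur complement $B_X-B_{XY}B_Y^{-1}B_{YX}\gg0$ are invertible. Hence so is $L_+$.

The bounds of Lemma~\ref{lem:bounds} are locally uniform in $\nu$. They make the profiles locally precompact in $\ell^2$ and keep them away from zero. By uniqueness, $\phi$ is continuous in $\nu$, and the implicit function theorem then makes it analytic. Differentiating \eqref{eq:profile} gives $L_+\partial_\nu\phi=\phi$. Since $\phi\in X$,
\[
\frac{d}{d\nu}\|\phi\|^2=2\bigl\langle\phi,(B_X-B_{XY}B_Y^{-1}B_{YX})^{-1}\phi\bigr\rangle>0.
\]
The same bounds show that $\phi\to0$ as $\nu\to0$. Thus the branch extends from the linear edge mode to the band edge without a fold.

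\subsection{Exponential instabilities}

The operator $M$ is block diagonal on $X\oplus Y$, with blocks $M_X$ and $M_Y$. The next lemma is a form of the Jones--Grillakis criterion~\cite{Jones,Grillakis} that does not need finite Morse indices.

\begin{lemma}\label{lem:real}
Suppose $B_X\gg0$, $-B_Y\gg0$, and $-M_Y\gg0$. Then $ML_+$ has a negative real spectral point if and only if $\min\sigma(M_X)<0$.
\end{lemma}

\begin{proof}
For $\tau\ge0$, put $C_\tau=-B_Y-\tau M_Y^{-1}\ge-B_Y$. The $Y$ block of $ML_++\tau$ is $-M_YC_\tau$, which is invertible. Its Schur complement is
\[
M_XF_\tau+\tau,\qquad F_\tau=B_X+B_{XY}C_\tau^{-1}B_{YX},\qquad B_X\le F_\tau\le F_0.
\]
Hence $-\tau\in\sigma(ML_+)$ exactly when the self-adjoint operator $M_X+\tau F_\tau^{-1}$ is not invertible. If $M_X\ge0$, this never happens for $\tau>0$. Otherwise the bottom of its spectrum is negative at $\tau=0$, is continuous in $\tau$, and tends to $+\infty$. It therefore vanishes at some $\tau>0$.
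\end{proof}

For $s=+1$ we have $M=L_--2\chi$, so $-M_Y\gg0$ and $\min\sigma(M_X)=-2\chi$. The lemma gives a point $-\tau<0$ in $\sigma(ML_+)$. By \eqref{eq:mu}, $\mathcal L$ has the spectral point
\[
\lambda=\sqrt{\Gamma^2+\tau}-\Gamma>0.
\]
Since $\tau$ does not depend on $\Gamma$, damping slows this instability but cannot remove it.

For $s=-1$ and $2\chi>\nu+\eta$, we have $M_X\gg0$ and $\max\sigma(M_Y)=2\chi-\nu-\eta>0$. We apply the lemma to $-M$ and $-L_+$, with $X$ and $Y$ interchanged. The product is unchanged, so the same conclusion holds. This proves the spectral statements in Theorem~\ref{thm:main}(a,b). If $2\chi=\nu+\eta$, then $M$ is not invertible and $0\in\sigma(\mathcal L)$.

The lemma also applies at $\chi=\Gamma=0$, where $M_X\ge0$. It shows that the conservative edge soliton has no real unstable spectrum, as observed numerically in Ref.~\cite{MaSusanto}.

\subsection{The damping threshold}

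Now let $s=-1$ and $0<2\chi<\nu+\eta$. Then $M=|M|J$ is invertible, where $J=\Pi_X-\Pi_Y$. The operator $ML_+$ is similar to $|M|^{1/2}JL_+|M|^{1/2}$. The Hermitian part of $JL_+$ is $B_X\oplus(-B_Y)\gg0$, so $\sigma(ML_+)$ is a compact subset of $\re\mu>0$. We may therefore define
\begin{equation}
\Gamma_c=\max_{\mu\in\sigma(ML_+)}\frac{|\im\mu|}{2\sqrt{\re\mu}}.
\label{eq:Gcdef}
\end{equation}
By \eqref{eq:parabola}, $\max\re\sigma(\mathcal L)$ is negative for $\Gamma>\Gamma_c$, zero for $\Gamma=\Gamma_c$, and positive for $\Gamma<\Gamma_c$. Unstable points arise only from nonreal $\mu$, so they are nonreal eigenvalues of $\mathcal L$.

To bound $\Gamma_c$, let $\mu$ be a nonreal eigenvalue with eigenvector $u=u_X+u_Y$, so that $L_+u=\mu M^{-1}u$. Both $\langle u,L_+u\rangle$ and $\langle u,M^{-1}u\rangle$ are real, and hence
\begin{equation}
\langle u,M^{-1}u\rangle=0.
\label{eq:neutral}
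\end{equation}
We can thus normalize $u$ so that $\langle u_X,|M|^{-1}u_X\rangle=\langle u_Y,|M|^{-1}u_Y\rangle=1$. Put
\[
k_X=\langle u_X,B_Xu_X\rangle,\qquad k_Y=-\langle u_Y,B_Yu_Y\rangle,\qquad z=2\langle u_X,Vu_Y\rangle,
\]
and, for $Z=X,Y$, let $n_Z=\|u_Z\|^2$ and $l_Z=\langle u_Z,|L_-|u_Z\rangle$.

Pairing the eigenvalue equation with $u_X$ and $u_Y$ gives $\mu=k_X+z$ and $\mu=k_Y-z^*$. Therefore
\begin{equation}
2\re\mu=k_X+k_Y,\qquad |\im\mu|\le|z|\le x_1^2\sqrt{n_Xn_Y}.
\label{eq:reim}
\end{equation}
The last step uses $z=\langle u_X,(2V-x_1^2)u_Y\rangle$ and $\|2V-x_1^2\|\le x_1^2$.

By the Cauchy--Schwarz inequality and the normalization, $n_Z^2\le\langle u_Z,|M|u_Z\rangle$. Since $|M|=|L_-|+2\chi J$, this means
\[
n_X(n_X-2\chi)\le l_X,\qquad n_Y(n_Y+2\chi)\le l_Y.
\]
Also $n_X\ge2\chi$, because $|M|\ge2\chi$ on $X$. Thus $(n_X-2\chi)^2\le l_X$, and
\begin{equation}
n_Xn_Y=(n_X-2\chi)n_Y+2\chi n_Y\le\tfrac12(n_X-2\chi)^2+\tfrac12n_Y^2+2\chi n_Y\le l_X+l_Y.
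\label{eq:nn}
\end{equation}
The drive has dropped out of this estimate. Lemma~\ref{lem:sign} gives $l_X+l_Y\le(k_X+k_Y)/(1-\kappa)$. Combining this with \eqref{eq:reim} and \eqref{eq:nn}, we obtain
\[
\frac{(\im\mu)^2}{4\re\mu}\le\frac{x_1^4}{2(1-\kappa)}=x_1^4\,\frac{4\nu+2\delta}{4\delta-\nu}<2x_1^4.
\]
Since $\sqrt2\,(1+2/\sqrt3)<3.05$, the bound \eqref{eq:Gc} follows from \eqref{eq:b1}.

\subsection{Time-dependent dynamics}

The perturbation $w=(u,v)$ obeys $\dot w=\mathcal Lw+R(w)$ on a real Hilbert space. Here $\mathcal L$ is bounded, and $R$ is a polynomial map with $\|R(w)\|=O(\|w\|^2)$. For such equations we use the following standard result (Ref.~\cite{DK}, Chap.~VII; Ref.~\cite{Henry}, Sec.~5.1). If $\max\re\sigma(\mathcal L)<-b<0$, then
\[
\|w(T)\|\le Ce^{-bT}\|w(0)\|,\qquad T\ge0,
\]
for all sufficiently small $w(0)$. If $\sigma(\mathcal L)$ meets the open right half-plane, then $w=0$ is unstable in the sense of Lyapunov. Applying this to the spectral results above completes the proof of Theorem~\ref{thm:main}.

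\subsection{Strongly dimerized lattices}

Finally, we show that both $\Gamma_c=0$ and $\Gamma_c>0$ occur.

\begin{proposition}\label{prop:dimer}
Fix $c_2$, $0<\nu<c_2$, and $0<2\chi<c_2+\nu$ with $\chi\ne\nu$. For all sufficiently small $c_1>0$, the $s=-1$ soliton falls under Theorem~\ref{thm:main}(c). If
\begin{equation}
2\chi=\frac{(c_2+\nu)^2}{c_2+3\nu},
\label{eq:res}
\end{equation}
then $\Gamma_c\ge Cc_1$ for some $C>0$ independent of $c_1$. Otherwise $\Gamma_c=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bounds}, $x_2$ and $y_1$ are $O(c_1)$, and $f(x_1)=-c_1y_1$ gives $x_1^2=\nu+O(c_1^2)$. Write $H=H_0+c_1H_1$. In operator norm,
\[
M=M_0+c_1H_1+O(c_1^2),\qquad L_+=B_0+c_1H_1+O(c_1^2).
\]
Let $e_n$ be the site basis in \eqref{eq:model}, and put $\beta=c_2+\nu$ and $\alpha=\beta-2\chi>0$. The operators $M_0$ and $B_0$ have the following joint eigenvectors and eigenvalue pairs:
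\[
e_1:\ (2\chi,\,2\nu);\qquad
\frac{e_{2k}+e_{2k+1}}{\sqrt2}:\ (c_2-\nu+2\chi,\,c_2-\nu);\qquad
d_k=\frac{e_{2k}-e_{2k+1}}{\sqrt2}:\ (-\alpha,\,-\beta).
\]
In particular $\eta\to c_2$, so $2\chi<\nu+\eta$ for small $c_1$. The self-adjoint operator $M_0B_0$ has the eigenvalues $4\chi\nu$, $(c_2-\nu)(c_2-\nu+2\chi)$, and $\alpha\beta$. The last differs from the second because $\chi\ne\nu$. It equals the first exactly under \eqref{eq:res}.

Suppose \eqref{eq:res} fails, and let $u$ be a unit eigenvector for a nonreal $\mu$. By \eqref{eq:neutral}, $\langle u,M_0^{-1}u\rangle=O(c_1)$. So the components of $u$ in the span of the $d_k$ and in its orthogonal complement both have norms bounded away from zero. Since $(M_0B_0-\mu)u=O(c_1)$, the number $\mu$ lies within $O(c_1)$ of $\alpha\beta$ and of one of the other two eigenvalues. This is impossible for small $c_1$. Hence the spectrum is real and $\Gamma_c=0$.

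Suppose \eqref{eq:res} holds, and let $\Pi$ project onto the span of $e_1$ and the $d_k$. By degenerate perturbation theory~\cite{Kato}, the part of $ML_+$ with spectrum near $\alpha\beta$ is similar to $\alpha\beta+c_1[N+O(c_1)]$, where $N=\Pi(M_0H_1+H_1B_0)\Pi$. The nonzero entries of $N$ are
\[
N_{e_1,d_1}=-\frac{\alpha}{\sqrt2},\qquad
N_{d_1,e_1}=\frac{2\nu-\alpha}{\sqrt2}=\frac{\sqrt2\,\nu\alpha}{\beta},\qquad
N_{d_k,d_{k+1}}=N_{d_{k+1},d_k}=j:=\frac{\alpha+\beta}{2}.
\]
Put $g_0=\nu\alpha^2/\beta$. A vector with $d_k$ components $\xi^k$ and $e_1$ component $j/N_{d_1,e_1}$ is an eigenvector, with eigenvalue $j(\xi+\xi^{-1})$, provided that $\xi^{-2}=-(1+g_0/j^2)$. Both roots have $|\xi|<1$, and they give the eigenvalues $\pm ig_0/\sqrt{j^2+g_0}$. These are isolated and of finite multiplicity, because $N$ is a finite-rank perturbation of a self-adjoint operator. They therefore persist under the $O(c_1)$ correction, and \eqref{eq:Gcdef} gives $\Gamma_c\ge Cc_1$.
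\end{proof}

Condition \eqref{eq:res} is a resonance between the internal oscillation of the edge site and the lower band. It shows that the drive can create an oscillatory instability even at small coupling ratios, where the conservative soliton was found to be stable~\cite{MaSusanto}.

\section{Conclusion}\label{sec:conclusion}

We have determined when the fundamental edge solitons of the driven--damped SSH lattice are stable, for all topological couplings and along the whole branch. The $s=+1$ family is never stable. The $s=-1$ family is spectrally stable precisely when $2\chi<\nu+\eta$ and $\Gamma>\Gamma_c$, and it is then an attractor. The critical damping is less than $3.05\,\nu$, whatever the couplings and whatever the drive within this window.

These results account for the two kinds of instability reported in Ref.~\cite{Yosia}. For the values $c_1=0.6$, $c_2=1$, and $\chi=0.03$ used there, the window contains the entire $s=-1$ branch. Every instability on that branch must therefore be oscillatory, and it disappears when damping and drive are increased together at fixed $\chi$. The exponential instability of the other branch survives any damping.

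Some questions remain. We have characterized and bounded $\Gamma_c$ but have not found it in closed form, and for $\nu>\delta/3$ we know $\eta$ only within the bounds \eqref{eq:eta}. We have not studied the nonlinear dynamics on the stability boundaries, or the pendulum chain beyond its envelope equation. Within the envelope lattice, Eq.~\eqref{eq:explicit} gives an explicit prescription for turning any fundamental edge soliton into an attractor.

\begin{thebibliography}{99}

\bibitem{Kevrekidis} P.~G. Kevrekidis, \emph{The Discrete Nonlinear Schr\"odinger Equation} (Springer, Berlin, 2009).

\bibitem{SSH} W.~P. Su, J.~R. Schrieffer, and A.~J. Heeger, Phys. Rev. Lett. \textbf{42}, 1698 (1979).

\bibitem{Smirnova} D.~Smirnova, L.~Smirnov, D.~Leykam, and Y.~Kivshar, Laser Photonics Rev. \textbf{13}, 1900223 (2019).

\bibitem{MaSusanto} Y.-P. Ma and H.~Susanto, Topological edge solitons and their stability in a nonlinear Su-Schrieffer-Heeger model, Phys. Rev. E \textbf{104}, 054206 (2021).

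\bibitem{Jezequel} L.~Jezequel and P.~Delplace, Nonlinear edge modes from topological 1D lattices, arXiv:2107.10016.

\bibitem{BBK} I.~V. Barashenkov, M.~M. Bogdan, and V.~I. Korobov, Europhys. Lett. \textbf{15}, 113 (1991).

\bibitem{SHK} H.~Susanto, Q.~E. Hoq, and P.~G. Kevrekidis, Stability of discrete solitons in the presence of parametric driving, Phys. Rev. E \textbf{74}, 067601 (2006).

\bibitem{Syafwan} M.~Syafwan, H.~Susanto, and S.~M. Cox, Solitons in a parametrically driven damped discrete nonlinear Schr\"odinger equation, arXiv:1206.2405.

\bibitem{CarrenoNLS} F.~Carre\~no-Navas, Stability of solitons in the parametrically driven and damped nonlinear Schr\"odinger equation in arbitrary dimension, arXiv:2611.00346.

\bibitem{HuShen} X.~Hu and H.~Shen, Hamiltonian instability bounds and spectral stability in the parametrically driven nonlinear Schr\"odinger equation, arXiv:2612.29027.

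\bibitem{Dirac} B.~S\'anchez-Rey, D.~Mellado-Alcedo, and N.~R. Quintero, Stability of parametrically driven, damped nonlinear Dirac solitons, arXiv:2511.05142.

\bibitem{CarrenoDirac} F.~Carre\~no-Navas, Oscillatory instability of subcritical stationary solutions in the parametrically driven, damped nonlinear Dirac equation, arXiv:2611.00373.

\bibitem{Yosia} A.~Yosia, R.~Rusin, R.~Kusdiantara, and H.~Susanto, Dynamics and stabilization of topological edge solitons in driven--damped nonlinear SSH lattices, arXiv:2606.15567.

\bibitem{BO} H.~Brezis and L.~Oswald, Nonlinear Anal. \textbf{10}, 55 (1986).

\bibitem{Jones} C.~K.~R.~T. Jones, Ergodic Theory Dynam. Systems \textbf{8}$^*$, 119 (1988).

\bibitem{Grillakis} M.~Grillakis, Commun. Pure Appl. Math. \textbf{41}, 747 (1988).

\bibitem{DK} Ju.~L. Daleckii and M.~G. Krein, \emph{Stability of Solutions of Differential Equations in Banach Space} (American Mathematical Society, Providence, 1974).

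\bibitem{Henry} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin, 1981).

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976).

\end{thebibliography}

\end{document}
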